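\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\subseteq}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\gt}{\mathrm{gt}}

\title{The Bombieri-Lang conjecture beyond finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bresciani proved that the strong Bombieri-Lang property passes up and down finitely generated field extensions, by an argument involving all dimensions at once. We prove a transfer theorem in each fixed dimension, with optimal bounds, for a class of extensions which need not be finitely generated. We also show that the Bombieri-Lang property of an arbitrary field of characteristic $0$ can be tested on schemes defined over $\Q$.

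We then construct an infinite Galois extension of $\Q$ over which the strong Bombieri-Lang conjecture holds and is the only obstruction to density: a variety has dense rational points if and only if it dominates no positive dimensional variety of general type.

The inputs are the geometric Lang conjecture and, for the examples, the weak Bombieri-Lang conjecture over $\Q$. Proofs of both have recently been announced.
\end{abstract}

\maketitle

The conjectures of Bombieri and Lang \cite{lan86} predict that a variety of general type has few points over a finitely generated field. Their conclusion makes sense over any field of characteristic $0$. We study which fields satisfy it, and in which dimensions.

\subsection*{Conventions}
All fields have characteristic $0$, and all schemes over a field are of finite type. A \emph{variety} is quasi-projective and geometrically integral. It is of general type if a smooth projective model is; this includes a point. We say that $Y$ \emph{dominates} $W$ if there is a dominant rational map $Y\dto W$ over the base field. An extension $L/k$ is \emph{of general type} if $L=k(V)$ for an integral $k$-scheme $V$ such that the components of $V_{\bar k}$ are of general type. In particular, finite extensions are of general type.

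The following terms are those of \cite{bre22}.

\begin{definition*}
A scheme $U$ over $k$ is \emph{GeM} if all subvarieties of $U_{\bar k}$ are of general type, or equivalently if all residue fields of $U$ are of general type over $k$.

The field $k$ is \emph{weakly Lang} if no positive dimensional variety of general type over $k$ has dense $k$-points. It is \emph{Lang} if each variety of general type over $k$ has a dense open subset with finitely many points in each finitely generated extension of $k$.
\end{definition*}

We will refer to two statements.

\begin{description}
\item[(GL)] Every variety of general type has a dense open subset which is GeM. This is the geometric Lang conjecture.
\item[(BL)] The field $\Q$ is weakly Lang.
\end{description}

\subsection*{Finitely generated fields}

Bresciani showed that, for a finitely generated extension $K/k$, the field $k$ is Lang if and only if $K$ is \cite[Theorem A]{bre22}. He also showed that under (GL) every weakly Lang field is Lang \cite[Theorem B]{bre22}. Thus (GL) and (BL) imply that every finitely generated field is Lang. He points out that these theorems do not apply one dimension at a time.

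In December 2026, OpenAI announced proofs of (GL) and of the strong Bombieri-Lang conjecture over finitely generated fields \cite[Theorems 14.1 and C(i)]{ope26}; we rely on the statements as reported in \cite{cfttwy26, des26}. A proof of the Bombieri-Lang conjecture has also been announced by Alp\"oge, see \cite{ser26}. We have not checked these proofs, so we keep (GL) and (BL) as explicit hypotheses. Granting \cite{ope26}, all the results below are unconditional. They concern the fields which \cite{ope26}, in the form just quoted, leaves out, namely those which are not finitely generated.

\subsection*{Our results}

Let $\ell(k)\in\{0,1,\dots,\infty\}$ be the supremum of the integers $n$ such that no variety of general type $X/k$ with $1\le\dim X\le n$ has dense $k$-points. So $\ell(k)=\infty$ means that $k$ is weakly Lang.

\begin{definition*}
Given an extension $K/k$, let $K^{\gt}\s K$ be the union of its subextensions of general type. It is a field, by Lemma~\ref{gt} below. Following \cite{cfttwy26}, we call $K/k$ \emph{admissible} if $K^{\gt}=k$. We call it \emph{almost admissible} if it is a finite tower of extensions, each of which is finite or admissible.
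\end{definition*}

Purely transcendental extensions of any transcendence degree are admissible, so finitely generated extensions are almost admissible. Other admissible extensions are $\bigcup_{n}k(t^{1/n})$, the function field of an infinite product of varieties of Kodaira dimension $0$, and any ultrapower of a weakly Lang field.

\begin{TA}
Assume \textup{(GL)}, and let $K/k$ be any extension.
\begin{enumerate}
\item $K$ is Lang if and only if $U(K)$ is finite for every GeM scheme $U$ over $k$.
\item $\ell(K)=\ell(K^{\gt})$.
\item If $K/k$ is almost admissible, the algebraic closure $h$ of $k$ in $K$ has finite degree $d$ over $k$, and
\[\left\lfloor \ell(k)/d\right\rfloor\le\ell(K)=\ell(h)\le\ell(k).\]
In particular, $k$ is Lang if and only if $K$ is Lang.
\end{enumerate}
\end{TA}

Part (1) with $k=\Q$ is a reduction to $\Q$ valid for every field. Part (3) says that only the extension of constants can lower $\ell$. For finitely generated $K/k$ and $\ell=\infty$ the hypothesis (GL) is not needed, see Proposition~\ref{weak}. This removes (GL) from the reduction of the weak Bombieri-Lang conjecture to $\Q$ given in \cite{bre22}.

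Infinite algebraic extensions are never almost admissible. The next theorem shows that along them $\ell$ can fall from $\infty$ to any value, and that it can also stay infinite while as many varieties as possible acquire points.

\begin{TB}
Assume \textup{(GL)} and \textup{(BL)}. Let $k$ be finitely generated over $\Q$, and let $n\in\{0,1,\dots,\infty\}$. There is a Galois extension $K/k$, whose group is an infinite product of non-trivial symmetric groups, with the following properties.
\begin{enumerate}
\item A variety $Y$ over $K$ has dense $K$-points if and only if it dominates no variety of general type $W$ with $1\le\dim W\le n$.
\item Every extension $h/K$ of finite degree $d$ has $\ell(h)=\lfloor n/d\rfloor$.
\end{enumerate}
In particular, $K$ is Lang for $n=\infty$.
\end{TB}

Take $k=\Q$ and $n=\infty$. Over the resulting subfield $K\s\bar\Q$ the strong Bombieri-Lang conjecture holds, while every rationally connected variety and every variety of Kodaira dimension $0$ has dense rational points. For finite $n$, the lower bound of Theorem A(3) is attained by all finite extensions of $K$ simultaneously. Extensions of every degree exist, since $K$ is Hilbertian by \cite{hj91}. The intermediate values occur too.

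\begin{TC}
Assume \textup{(GL)} and \textup{(BL)}. Let $d\ge1$ and $m,n\ge 0$ be integers. There is an extension $h/k$ of degree $d$ with $\ell(k)=n$ and $\ell(h)=m$ if and only if $\lfloor n/d\rfloor\le m\le n$.
\end{TC}

The fields of Theorem B are built by a recursion. We prove nothing about a prescribed infinite algebraic field, such as the cyclotomic $\mathbb{Z}_{p}$-extension of $\Q$.

Theorem A combines the use of Weil restriction in \cite{bre22} with the fibered power method of \cite{chm97, av96, abr97}. Its main step, Proposition~\ref{descent}, is a form of Lang's conjecture for function fields when $K/k$ is finitely generated, and we claim no novelty for that case.

The work closest to Theorem B is \cite{cfttwy26}. There, generic points of all varieties without quotients of general type are adjoined to $\bar\Q$, in order to obtain a stable field. Earlier constructions by adjunction of generic points appear in \cite{sri19, jy23, sy24}; Srinivasan's field is not ample but has a PAC quadratic extension, a precursor of Theorem B(2). The new point here is that $K/k$ is algebraic, and even Galois. For $n=0$ we recover the PAC Galois extensions of Fried and Jarden \cite[\S 18.10]{fj08}, whose construction by symmetric covers we follow in outline. The idea of building infinite fields from extensions over which given varieties gain no points is used by Mazur and Rubin \cite{mr18}. We obtain such extensions from Bresciani's higher dimensional Hilbert irreducibility theorem \cite{bre21} and a new geometric statement, Lemma~\ref{gamma}.

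\section{Proof of Theorem A}

The first lemma is standard, compare \cite[\S\S 3, 4]{cfttwy26}.

\begin{lemma}\label{gt}
Let $L,K,M$ be extensions of $k$ inside a common field, with $L/k$ of general type.
\begin{enumerate}
\item If $M/L$ is an extension of general type, so is $M/k$.
\item $LK/K$ is of general type.
\item If $K/k$ is of general type, so is $LK/k$.
\end{enumerate}
\begin{proof}
A generically finite cover of a variety of general type is of general type. By Viehweg \cite[Satz III]{vie82}, so is a fiber space whose base and generic fiber are of general type. Stein factorization then gives (1).

For (2), we may take $K/k$ finitely generated, since $LK/K$ is a base change of $LK_{0}/K_{0}$ for some finitely generated $K_{0}\s K$. Let $t\s K$ be a transcendence basis of $LK/L$. Then $L(t)/k(t)$ is of general type, hence so is $LK/k(t)$, and $LK/K$ is of general type by easy addition. Part (3) follows from (1) and (2).
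\end{proof}
\end{lemma}

Consequently, being GeM is preserved by extension of the base field, by passing to subschemes, by products and by Weil restriction. For a GeM scheme $U$ over $k$ we will often use two facts. If $K/k$ is admissible, then $U(K)=U(k)$. If $k$ is weakly Lang, then $U(k)$ is finite, because the components of its closure are varieties of general type with dense rational points.

We write $R_{K/k}$ for Weil restriction \cite[\S 7.6]{blr90}.

\begin{lemma}\label{weil}
Let $K/k$ be an extension of finite degree $d$, and $X/K$ a variety of general type with $X(K)$ dense. There is a variety of general type $Z/k$ such that $Z(k)$ is dense, $Z_{K}$ dominates $X$, and $\dim Z\le d\dim X$. In particular $\ell(K)\ge\lfloor\ell(k)/d\rfloor$.
\begin{proof}
Let $R=R_{K/k}(X)$. The projection $R_{K}\to X$ maps $R(k)$ onto $X(K)$, so the closure of $R(k)$ has an irreducible component $Z$ such that $Z_{K}$ dominates $X$. Since $Z(k)$ is dense in $Z$, it is a variety.

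Now $R_{\bar k}$ is the product of the $d$ conjugates of $X$. As $Z_{\bar k}$ is Galois invariant, it dominates each of them. So $\bar k(Z)$ is a compositum of extensions of general type of $\bar k$, and Lemma~\ref{gt}(3) applies.
\end{proof}
\end{lemma}

We need Abramovich's fibered power theorem in the following form.

\begin{lemma}[Abramovich]\label{power}
Let $B$ be a variety over $k$, and $X$ a positive dimensional variety of general type over $k(B)$. There are an integer $m\ge2$, a variety of general type $W/k$ and a rational map $\mu:X^{m}\dto W_{k(B)}$ such that the induced map to $W$ is dominant and
\[(p,\mu):X^{m}\dto X^{m-1}\times W_{k(B)}\]
is birational onto its image. Here $p$ forgets the last factor.
\begin{proof}
Shrinking $B$ and changing $X$ birationally, spread $X$ out to a smooth projective family $\mathcal{X}\to B$. Suppose first that $k=\C$. By \cite[Theorem 0.1 and \S 3]{abr97}, for large $m$ the pointed birational moduli map $\mu:\mathcal{X}^{m}_{B}\dto W$ is dominant onto a variety of general type. Two points of a suitable dense open subset have the same image under $\mu$ exactly when a birational map between the corresponding fibers carries one $m$-tuple to the other. A fiber has finitely many birational automorphisms, so only the identity fixes a general point of it. Hence $(p,\mu)$ is generically injective.

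In general, the family is defined over a finitely generated subfield $k_{0}\s k$, which we embed in $\C$. By \cite[\S 1]{abr97b}, the variety $\mathcal{X}^{m}_{B}$ has a \emph{Lang map} over $k_{0}$. This is a dominant rational map to a variety of general type through which every such map, over every extension of $k_{0}$, factors. In particular the complex map $\mu$ factors through it. So the Lang map has the required property over $k_{0}$, and therefore over $k$.
\end{proof}
\end{lemma}

\begin{proposition}\label{weak}
If $K/k$ is finitely generated, then $k$ is weakly Lang if and only if $K$ is. This does not use \textup{(GL)}.
\begin{proof}
Density of rational points is preserved by field extension, so $\ell(K)\le\ell(k)$. For the converse, Lemma~\ref{weil} reduces us to $K=k(\A^{N})$. Suppose $X/K$ is positive dimensional, of general type, and has dense $K$-points. Take $\mu$ and $W$ as in Lemma~\ref{power}; note that $\dim W>0$. Since $X(K)^{m}$ is dense in $X^{m}$, the rational maps $\A^{N}\dto W$ have images with dense union. Each image has dense $k$-points. So $W(k)$ is dense, and $k$ is not weakly Lang.
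\end{proof}
\end{proposition}

\begin{lemma}\label{embed}
Assume \textup{(GL)}. Let $K/k$ be any extension, and $X/K$ a variety of general type with $X(K)$ dense. There is a GeM scheme $U$ over $k$ such that a dense open subset of $X$ admits an immersion into $U_{K}$.
\begin{proof}
We may assume $\dim X>0$. The variety $X$ is defined over a finitely generated subextension $K_{0}/k$. Let $k'$ be the algebraic closure of $k$ in $K_{0}$. A GeM scheme $U$ over $k'$ is GeM over $k$, and $U\times_{k'}K$ is a closed subscheme of $U\times_{k}K$. So we may assume $k'=k$, that is, $K_{0}=k(B)$ for a variety $B$.

Apply Lemma~\ref{power}, and let $U\s W$ be a dense GeM open subset. After base change to $K$, there is a dense open subset $O\s X^{m}$ on which $(p,\mu)$ is an immersion into $X^{m-1}\times U_{K}$. By density, some $x\in X(K)^{m-1}$ lies in $p(O)$. The fiber $O_{x}$ is a dense open subset of $X$, and $\mu:O_{x}\to U_{K}$ is an immersion.
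\end{proof}
\end{lemma}

The next lemma rests on the Iitaka-Severi theorem \cite{mae83, hm06}: the function field of a variety over an algebraically closed field has only finitely many subextensions of general type.

\begin{lemma}\label{rigid}
Let $k$ be algebraically closed in $K$, and let $Y$ be a variety over $k$. If $Y_{K}$ dominates a variety of general type $X/K$, then $X$ is birational to $(X_{0})_{K}$ for a variety $X_{0}/k$ dominated by $Y$.
\begin{proof}
Take $X$ and $Y$ smooth and projective. Let $r=\dim X$, and choose $m$ such that $|mK_{X}|$ is birational. Pulling back $m$-canonical forms gives a subspace
\[E\s H^{0}\bigl(Y,(\Omega_{Y}^{r})^{\otimes m}\bigr)\otimes_{k}K.\]
Its non-zero elements are proportional over $K(Y)$, and their ratios generate $K(X)$ over $K$.

The space $E_{\bar K}$ is determined by the subfield $\bar K(X)\s\bar K(Y)$. The group $\on{Aut}(\bar K/k)$ permutes the finitely many subextensions of general type of $\bar K(Y)/\bar K$. Hence the point $[E]$ of the Grassmannian has a finite orbit, and so it is algebraic over $k$. It is also $K$-rational, so $E=E_{0}\otimes_{k}K$ for a $k$-subspace $E_{0}$. Let $k(X_{0})\s k(Y)$ be generated by the ratios of elements of $E_{0}$.
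\end{proof}
\end{lemma}

\begin{proposition}\label{descent}
Assume \textup{(GL)}. Let $K/k$ be almost admissible, and $h$ the algebraic closure of $k$ in $K$. Then $h/k$ is finite. Every variety of general type $X/K$ with $X(K)$ dense is birational to $(X_{0})_{K}$ for a variety $X_{0}/h$ with $X_{0}(h)$ dense.
\begin{proof}
We use induction on the length of the tower, the case $K=k$ being trivial. Let $K/K'$ be the last step, and let $h'$ be the algebraic closure of $k$ in $K'$.

Suppose $K/K'$ is admissible. Then $K'$ is algebraically closed in $K$, so $h=h'$. By Lemma~\ref{embed}, after shrinking $X$ we have $X\s U_{K}$ with $U$ a GeM scheme over $K'$. Since $U(K)=U(K')$, the closure of $X$ is the closure of a set of $K'$-points. It is therefore the base change of a variety over $K'$ with dense rational points, to which the inductive hypothesis applies.

Suppose $K/K'$ is finite. Then $[h:h']\le[K:K']$, since $h$ and $K'$ are linearly disjoint over $h'$. Lemma~\ref{weil} gives a variety of general type $Z/K'$ with dense rational points such that $Z_{K}$ dominates $X$. By induction we may take $Z=(Z_{0})_{K'}$, where $Z_{0}$ is a variety over $h'$ with $Z_{0}(h')$ dense. Apply Lemma~\ref{rigid} to $K/h$ and $Y=(Z_{0})_{h}$. The resulting $X_{0}$ is dominated by $(Z_{0})_{h}$, so $X_{0}(h)$ is dense.
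\end{proof}
\end{proposition}

We can now prove Theorem A. Recall that under (GL) a field is Lang if and only if it is weakly Lang \cite[Theorem B]{bre22}.

\smallskip
(1) If $K$ is Lang and $U$ is GeM over $k$, then $U_{K}$ is GeM and $U(K)$ is finite. Conversely, suppose all these sets are finite. By Lemma~\ref{embed}, a variety of general type over $K$ with dense rational points is a point.

\smallskip
(2) We check that $K/K^{\gt}$ is admissible. Let $x$ be a finite tuple in $K$ such that $K^{\gt}(x)/K^{\gt}$ is of general type. The ideal of $x$ over $K^{\gt}$ is defined over some $L\s K^{\gt}$ of general type over $k$. Then $L(x)/L$ is of general type, hence so is $L(x)/k$ by Lemma~\ref{gt}(1). Thus $x$ lies in $K^{\gt}$. Proposition~\ref{descent} now gives $\ell(K)\ge\ell(K^{\gt})$, and the opposite inequality holds for every extension.

\smallskip
(3) Proposition~\ref{descent} gives $\ell(K)=\ell(h)$, and Lemma~\ref{weil} gives the lower bound. \qed

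\section{Proof of Theorem B}

Call a variety $Y/k$ \emph{$n$-admissible} if it dominates no variety of general type $W$ with $1\le\dim W\le n$. Equivalently, $k$ is the only subextension of $k(Y)/k$ of general type and of transcendence degree at most $n$. In that case $U(k(Y))=U(k)$ for every GeM scheme $U$ of dimension at most $n$.

\begin{lemma}\label{prod}
Let $Y$ be $n$-admissible over $k$. If $k$ is algebraically closed in $K$, then $Y_{K}$ is $n$-admissible. If $Y'$ is also $n$-admissible over $k$, so is $Y\times Y'$.
\begin{proof}
The first claim follows from Lemma~\ref{rigid}. Let $L\s k(Y\times Y')$ be of general type over $k$, of transcendence degree at most $n$. By Lemma~\ref{gt}(2) and the first claim with $K=k(Y')$, we have $L\s k(Y')$. Hence $L=k$.
\end{proof}
\end{lemma}

We will use Bogomolov's theorem \cite{bog79}: on a smooth projective variety, a line bundle with a non-zero map to $\Omega^{q}$ has Iitaka dimension at most $q$.

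\begin{lemma}\label{add}
Over an algebraically closed field, let $f:V_{1}\times\dots\times V_{s}\dto Z$ be a dominant rational map to a variety of general type. Let $a_{i}$ be the generic rank of the restriction of $df$ to the tangent space of $V_{i}$. Then $\sum_{i}a_{i}\le\dim Z$. In particular, $f$ factors through the projection to at most $\dim Z$ of the factors.
\begin{proof}
The image of the geometric generic slice $\{v\}\times V_{2}\times\dots\times V_{s}$ is of general type by Lemma~\ref{gt}(2). By induction, it is therefore enough to treat $s=2$. Take all the varieties smooth and projective, and put $r=\dim Z$, $a=a_{1}$.

Let $v\in V_{1}$ be a general point. Then $f$ is defined along $\{v\}\times V_{2}^{\circ}$, where $V_{2}^{\circ}\s V_{2}$ is open with complement of codimension at least $2$. Let $\mathcal{L}$ be the line bundle on $V_{2}$ extending $f(v,\cdot)^{*}\omega_{Z}$. The image of $f(v,\cdot)$ has dimension $a_{2}$ and meets the open set which is embedded by a given birational pluricanonical map of $Z$. So $\mathcal{L}$ has Iitaka dimension at least $a_{2}$.

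Choose $\xi_{1},\dots,\xi_{a}\in T_{v}V_{1}$ whose images form a basis of $df(T_{v}V_{1})$ at a general point of $\{v\}\times V_{2}$. Pull back top forms from $Z$, contract them with $\xi_{1}\wedge\dots\wedge\xi_{a}$, and restrict to $\{v\}\times V_{2}^{\circ}$. This defines a map $\mathcal{L}\to\Omega^{r-a}_{V_{2}}$ on $V_{2}^{\circ}$, which extends to $V_{2}$. It is non-zero: since $df$ is generically surjective, the $df(\xi_{j})$ can be completed to a basis of the tangent space of $Z$ by $r-a$ vectors coming from $V_{2}$. Bogomolov's theorem gives $a_{2}\le r-a$.

Finally, if $a_{i}=0$ then $f$ is independent of the $i$-th variable.
\end{proof}
\end{lemma}

\begin{lemma}\label{hyper}
Let $b\ge1$, let $X\s\P^{b+1}_{k}$ be a smooth hypersurface of degree $b+3$, and let $h/k$ be an extension of degree $d$. Then $X$ is of general type and $R_{h/k}(X_{h})$ is $(db-1)$-admissible.
\begin{proof}
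We have $\omega_{X}=\mathcal{O}(1)$. We first claim that, over any algebraically closed field, $X$ dominates no variety of general type of dimension $a$ with $0<a<b$. For $b=1$ there is nothing to prove, and for $b=2$ it holds because $X$ has no non-zero $1$-forms. For $b\ge 3$, the canonical bundle of such a quotient would give a line bundle of positive Iitaka dimension with a non-zero map to $\Omega_{X}^{a}$. Since $\on{Pic}X=\mathbb{Z}$, this line bundle would be ample, and Bogomolov's theorem would give $b\le a$.

Now let $f:R_{h/k}(X_{h})\dto Z$ be dominant, with $Z$ of general type and positive dimension. Over $\bar k$ the source is $X^{d}$, and the Galois group permutes the factors transitively. So the ranks $a_{i}$ of Lemma~\ref{add} are equal, and they are positive. The geometric generic slice in the $i$-th direction dominates a variety of dimension $a_{i}$, which is of general type by Lemma~\ref{gt}(2). Hence $a_{i}=b$, and $\dim Z\ge db$ by Lemma~\ref{add}.
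\end{proof}
\end{lemma}

The following lemma provides Galois covers of projective space with very few maps to GeM schemes.

\begin{lemma}\label{gamma}
Let $D$ be a smooth projective curve of genus $g$ over a field $F$, and let $U$ be a GeM scheme over $F$ of dimension at most $r$, where $r\ge1$. Let $A$ be a line bundle on $D$ of degree $d\ge r(g+1)+2g+1$. Let $\Gamma\s D^{d}$ be the scheme of tuples of distinct points whose sum lies in $|A|$. Then $\Gamma$ is a variety, and every rational map $f:\Gamma\dto U$ factors through the projection to at most $r$ of the factors of $D^{d}$.
\begin{proof}
The scheme $\Gamma$ is an $S_{d}$-torsor over the open set of reduced divisors in $|A|$. A line bundle of degree at least $2g+1$ is very ample, and the monodromy group of the hyperplane sections of a projective curve is the full symmetric group \cite[III, \S 1]{acgh85}. Hence $\Gamma$ is geometrically integral.

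Let $J\s\{1,\dots,d\}$ satisfy $d-|J|\ge2g+1$. The same argument, applied to $A(-\sum_{j\in J}x_{j})$, shows that the projection $\pi_{J}:\Gamma\to D^{J}$ is dominant with geometrically integral generic fiber.

Let $x=(x_{1},\dots,x_{d})$ be a geometric generic point of $\Gamma$. Since $\Gamma$ is open in a fiber of the Abel-Jacobi map,
\[T_{x}\Gamma=\ker\Bigl(\bigoplus_{i}T_{x_{i}}D\to H^{1}(D,\mathcal{O})\Bigr).\]
Any $g$ of the points $x_{i}$ are independent generic points of $D$, so the sum of their tangent lines maps isomorphically to $H^{1}(D,\mathcal{O})$. Hence, for each set $I$ of $g+1$ indices, the vectors of $T_{x}\Gamma$ supported on $I$ form a line $T_{I}$. It is the tangent line at $x_{I}=(x_{i})_{i\in I}$ to a curve $C_{I}\s D^{I}$, namely the component through $x_{I}$ of a fiber of the Abel-Jacobi map of $D^{I}$. Call $I$ \emph{active} if $df(T_{I})\neq0$.

Suppose $I_{1},\dots,I_{s}$ are active and pairwise disjoint. Move each $x_{I_{\nu}}$ along $C_{I_{\nu}}$, and keep the remaining coordinates fixed. The linear equivalence class of the sum does not change, so this embeds a neighbourhood of $(x_{I_{\nu}})_{\nu}$ in $C_{I_{1}}\times\dots\times C_{I_{s}}$ into $\Gamma$. The restriction of $f$ to this product depends on every factor. Its image is of general type, because $U$ is GeM. Lemma~\ref{add} gives $s\le r$.

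Let $J$ be the union of a maximal family of pairwise disjoint active sets. Then $|J|\le r(g+1)$, so $d-|J|\ge 2g+1$, and no active set is disjoint from $J$. Fix a set $I_{0}$ of $g$ indices outside $J$. The lines $T_{I_{0}\cup\{i\}}$ with $i\notin I_{0}\cup J$ are independent, and they lie in $\ker d\pi_{J}$. They span it, since it has dimension $d-|J|-g$. Thus $df$ vanishes on $\ker d\pi_{J}$, and the coordinates of $f$ are algebraic over $F(D^{J})$. This field is algebraically closed in $F(\Gamma)$, so $f$ factors through $D^{J}$. A second application of Lemma~\ref{add}, to $D^{J}\dto U$, finishes the proof.
\end{proof}
\end{lemma}

For the rest of this section assume (GL) and (BL), and let $k$ be finitely generated over $\Q$. All finitely generated fields are then weakly Lang, by Proposition~\ref{weak}. Under this hypothesis Bresciani proves the following \cite[Theorem A]{bre21}: if a morphism of $k$-schemes $R\to\P^{1}$ has a GeM generic fiber without $k(\P^{1})$-points, then $R(k)\to\P^{1}(k)$ is not surjective. We need it in several variables.

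\begin{lemma}\label{hit}
Let $T\s\A^{N}_{k}$ be a dense open subset, and $R\to T$ a morphism of $k$-schemes all of whose fibers are GeM. If the generic fiber has no rational point, then $R_{a}(k)=\emptyset$ for some $a\in T(k)$.
\begin{proof}
For $N=1$, adjoin to $R$ the finitely many rational points of $\P^{1}\setminus T$ as new components, and apply Bresciani's theorem. For $N>1$, apply the case $N=1$ over $k'=k(t_{1},\dots,t_{N-1})$. It gives $c\in k'$ such that $(t_{1},\dots,t_{N-1},c)$ lies in $T(k')$ and its fiber has no $k'$-point. This point extends to a morphism to $T$ from a dense open subset of $\A^{N-1}$. Pull $R$ back along it and use induction.
\end{proof}
\end{lemma}

\begin{proposition}\label{stable}
Let $U$ be an affine GeM scheme over $k$, and $Y$ a positive dimensional affine variety over $k$. Suppose that $U(k(Y^{r}))=U(k)$ for every $r\ge1$. Then there is a Galois extension $h/k$, with group $S_{d}$ for some $d\ge2$, such that
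\[Y(h)\neq\emptyset\qquad\text{and}\qquad U(h)=U(k).\]
\begin{proof}
Adding two isolated rational points to $U$ does not affect the hypothesis, so we assume that $U$ has two such points. Fix $r\ge\max(\dim U,1)$.

Embed $Y$ in an affine space, and cut it by $\dim Y-1$ polynomials of degree $r$ with indeterminate coefficients. Let $F/k$ be the purely transcendental extension generated by these coefficients. By Bertini's theorem we obtain a geometrically integral curve in $Y_{F}$; let $D$ be its smooth projective model. Any $r$ distinct points impose independent conditions on polynomials of degree $r$. So the tuples formed by $r$ distinct points of $Y$ and $\dim Y-1$ polynomials vanishing on them form a vector bundle over an open subset of $Y^{r}$. The function field of this bundle is $F(D^{r})$, which is therefore purely transcendental over $k(Y^{r})$. As $U$ is GeM,
\[U(F(D^{r}))=U(k(Y^{r}))=U(k).\]

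Choose a line bundle $A$ on $D$ of large degree $d$, and let $\Gamma$ be as in Lemma~\ref{gamma}. That lemma gives $U(F(\Gamma))=U(k)$. The field $F(\Gamma)$ is Galois with group $S_{d}$ over $F(|A|)$, which is a purely transcendental extension $k(t_{1},\dots,t_{N})$ of $k$. The first projection $\Gamma\to D$ gives a point of $Y(F(\Gamma))$. Spreading out, we obtain a dense open subset $T\s\A^{N}_{k}$, an $S_{d}$-torsor $P\to T$ with $P$ integral and $k(P)=F(\Gamma)$, and a morphism $P\to Y$.

The Weil restriction $R_{P/T}(U\times P)$ is affine over $T$. Its geometric fibers are powers of $U$, hence GeM. The rational points of its fiber over $a\in T(k)$ are $U(P_{a})$, and those of its generic fiber are $U(k(P))=U(k)$. The set $U(k)$ is finite and defines finitely many closed sections. Remove them and apply Lemma~\ref{hit}. We obtain $a\in T(k)$ with $U(P_{a})=U(k)$.

The torsor $P_{a}$ is connected, since otherwise it would have a non-constant map to the two isolated points of $U$. So $P_{a}=\on{Spec}h$ with $h/k$ Galois of group $S_{d}$, and $P_{a}\to Y$ is a point of $Y(h)$.
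\end{proof}
\end{proposition}

We now construct the field of Theorem B. Consider the countably many varieties defined over finite extensions of $k$ inside $\bar k$. List as $W_{1},W_{2},\dots$ those which are affine, GeM and of dimension at most $n$. List as $Y_{1},Y_{2},\dots$ those which are affine and positive dimensional, each occurring infinitely often. We define finite Galois extensions $k=F_{1}\s F_{2}\s\cdots$ of $k$ recursively.

Given $F=F_{i}$, put $F_{i+1}=F$ unless $F$ contains the base field of $Y_{i}$ and $(Y_{i})_{F}$ is $n$-admissible. If both conditions hold, let $U$ be the disjoint union of two copies of $\on{Spec}F$ and of the $(W_{j})_{F}$, for those $j\le i$ such that $F$ contains the base field of $W_{j}$. Set
\[U'=R_{F/k}(U),\qquad Y'=R_{F/k}((Y_{i})_{F}).\]
Since $F/k$ is Galois, $(Y'^{r})_{F}$ is a product of conjugates of $(Y_{i})_{F}$. So it is $n$-admissible by Lemma~\ref{prod}. As $\dim U\le n$, we get
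\[U'(k(Y'^{r}))=U(F(Y'^{r}))=U(F)=U'(k)\]
for all $r$. Proposition~\ref{stable} gives a Galois extension $h/k$, with group a non-trivial symmetric group, such that
\[Y_{i}(F\otimes_{k}h)\neq\emptyset,\qquad U(F\otimes_{k}h)=U(F).\]
Because of the two isolated points of $U$, the second equality forces $F\otimes_{k}h$ to be a field. We take it as $F_{i+1}$.

Let $K=\bigcup_{i}F_{i}$. The second case occurs infinitely often, for instance whenever $Y_{i}=\A^{1}_{k}$. Each new extension $h$ is linearly disjoint from the preceding field. So $\on{Gal}(K/k)$ is an infinite product of non-trivial symmetric groups.

\smallskip
(1) Let $W/K$ be of general type with $1\le\dim W\le n$. By (GL), it has a dense open subset of the form $(W_{j})_{K}$. For all large $i$ we have $W_{j}(F_{i+1})=W_{j}(F_{i})$, and this set is finite. So $W_{j}(K)$ is finite. Hence neither $W$ nor any variety dominating it has dense $K$-points.

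Conversely, let $Y/K$ be positive dimensional and $n$-admissible, and let $Y^{\circ}\s Y$ be a non-empty affine open subset. It has a model over some $F_{i_{0}}$. This model is $n$-admissible over $F_{i}$ for all $i\ge i_{0}$, because it is so over $K$. It equals $Y_{i}$ for some $i\ge i_{0}$, so it has a point over $F_{i+1}$. Thus $Y(K)$ meets every non-empty open subset of $Y$.

\smallskip
(2) By (1) we have $\ell(K)\ge n$, so $\ell(h)\ge\lfloor n/d\rfloor$ by Lemma~\ref{weil}. This settles $n=\infty$, and in that case $K$ is Lang by \cite[Theorem B]{bre22}. If $n$ is finite, let $b=\lfloor n/d\rfloor+1$, so that $db-1\ge n$. Let $X/K$ be a hypersurface of dimension $b$ as in Lemma~\ref{hyper}. Then $R_{h/K}(X_{h})$ is $n$-admissible, so it has dense $K$-points by (1). Hence $X(h)$ is dense in $X_{h}$, and $\ell(h)<b$. \qed

\section{Proof of Theorem C}

The inequalities are necessary by Theorem A(3). Suppose they hold, that is, $m\le n$ and $d(m+1)-1\ge n$. Fix a number field $h_{0}$ of degree $d$, and hypersurfaces $X$, $Y$ over $\Q$ as in Lemma~\ref{hyper}, of dimensions $m+1$ and $n+1$. Put
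\[V=R_{h_{0}/\Q}(X_{h_{0}})\times Y,\qquad k_{j}=\Q(V^{j}),\qquad k=\bigcup_{j}k_{j},\qquad h=h_{0}\otimes_{\Q}k,\]
where the inclusions $k_{j}\s k_{j+1}$ come from forgetting the last factor. Since $\Q$ is algebraically closed in $k$, the algebra $h$ is a field of degree $d$ over $k$.

A proper closed subset of $V_{k}$ is defined over some $k_{j}$, so it misses the point of $V(k)$ given by the $(j+1)$-th projection. Thus $V(k)$ is dense. It follows that $Y(k)$ and $X(h)$ are dense, so $\ell(k)\le n$ and $\ell(h)\le m$.

By Lemmas~\ref{hyper} and~\ref{prod}, every power of $V$ is $n$-admissible over every $k_{j}$. Let $W/k$ be of general type with $1\le\dim W\le n$. By (GL) it has a dense GeM open subset $U$, defined over some $k_{j}$. For $i\ge j$, the field $k_{i}$ is the function field of $V^{i-j}$ over $k_{j}$, so $U(k_{i})=U(k_{j})$. Hence $U(k)=U(k_{j})$, which is finite by (BL) and Proposition~\ref{weak}. So $\ell(k)=n$.

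Over $\bar\Q$, the variety $V$ is a product of copies of $X$ and $Y$, each of which is $m$-admissible by Lemma~\ref{hyper}. Hence the powers of $V$ are $m$-admissible over $\bar\Q$, therefore over $h_{0}$, and therefore over every $h_{0}\otimes_{\Q}k_{j}$ by Lemma~\ref{prod}. The argument of the previous paragraph, applied to these fields, gives $\ell(h)=m$. \qed

\end{document}
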